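# A Uniform Cone Construction of the Umbral Moonshine Modules at Lambencies 8, 12 and 16

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Sgroi showed that the umbral McKay–Thompson series at lambencies 8, 12 and 16 are graded traces on modules assembled from cone vertex algebras and free fields. We give a shorter proof. At each of these lambencies, the product of the umbral mock modular form with the eta function is a theta series on a single cone. One formula covers all three lambencies and all components, and its proof reduces to a calculation with congruences. The modules are then read off from the lattice points of a parallelogram.

## 1 Introduction

Zwegers explained the modular behaviour of Ramanujan's mock theta functions in several ways, one of which uses theta series summed over cones in indefinite lattices [1]. Many of the same functions later appeared in umbral moonshine [2, 3]. This theory attaches to each of the 23 Niemeier root systems $X$, labelled by its *lambency* $\ell$, a finite group $G^{(\ell)}$ and vector-valued mock modular forms $H^{(\ell)}_g=(H^{(\ell)}_{g,r})$ for $g\in G^{(\ell)}$. These McKay–Thompson series are known to be graded characters of $G^{(\ell)}$-modules [4, 5], but the existence proofs give the modules no further structure.

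Duncan and Harvey introduced cone vertex algebras to construct the module for $X=E_8^3$ [6]. Cheng and Sgroi [7] then treated $A_7^2D_5^2$, $A_{11}D_7E_6$ and $A_{15}D_9$, which have lambencies 8, 12 and 16. Their main result [7, Theorems 5.3–5.5] is that the McKay–Thompson series of these three cases are given by signed graded traces on explicit sums of spaces $R\otimes M$. Here $R$ is a representation of the umbral group, and $M$ is a tensor product of modules for cone vertex algebras and free fields.

Their proof goes component by component. It uses indefinite theta expressions for eleven classical mock theta functions and leads to thirty tensor products with individually rescaled gradings. At lambency 12 it also needs a meromorphic Jacobi form from lambency 4, which defines some of the spaces implicitly.

We replace these steps by one formula. For $m=8,12,16$ let $t_m=\frac87,\frac43,\frac85$ respectively. Then

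$$
H^{(m)}_{1A,r}(\tau)=-\frac1{\eta(\tau)}\sideset{}{'}\sum_{0\le b\le t_ma}\left(\frac{12}{a}\right)f_r(b)\,q^{\frac{a^2}{24}-\frac{b^2}{4m}}, \tag{1.1}
$$

where $f_r$ is the elementary periodic function (4.1), and the prime gives boundary points weight $\frac12$. The reason for (1.1) is that each root system has the form $A_{m-1}D_{m/2+1}Y$. The edge $b=0$ of the cone produces the shadow of $A_{m-1}D_{m/2+1}$, and the other edge produces the shadow of $Y$.

From (1.1) we obtain the theorem of Cheng and Sgroi for every group element and every component (Theorems 5.1 and 5.2). Our modules are of the same kind as theirs, but they are not the same modules. They have more summands, all given by one rule. Each component $H_{g,r}$ is realized on its own, with no projection onto powers of $q$ and no implicitly defined space. At lambencies 12 and 16 a single super vertex operator algebra acts, with its usual grading.

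Several of the ideas have earlier sources. Combining a cone with one free fermion, and identifying the resulting trace through its modular properties, is the strategy of [6]. The use of lattice symmetries to control the edges of a cone goes back to Hecke [8] and appears in [1, Chapter 4]. Li and Schwagenscheidt [9] construct mock modular forms by dividing sums over real quadratic fields by powers of $\eta$. The closest formula we know is due to Jagadale [10]. He studies series of the shape (1.1), with a single residue class in place of $f_r$ and a cone fixed by a Pell equation, whose shadows are of pure A-type. What we add is a choice of weights and cones that gives exactly the umbral forms of these three mixed root systems, together with the resulting modules.

Section 2 states the results we quote, none of which is taken from [7]. Section 3 turns sums over cones into trace functions. Section 4 proves (1.1) and treats the remaining classes at lambency 8. Section 5 gives the modules.

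## 2 Background

Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $y=\operatorname{Im}\tau$. Let $\chi_3$ and $\chi_4$ be the odd Dirichlet characters modulo 3 and 4, and put $\chi=\chi_3\chi_4=\left(\frac{12}{\cdot}\right)$. Then $\chi$ is even, and

$$
\chi(a+6)=-\chi(a),\qquad \sum_{j\bmod 12}\chi(j)\,e\!\left(-\tfrac{jk}{12}\right)=\sqrt{12}\,\chi(k),\qquad \eta(\tau)=\sum_{a>0}\chi(a)q^{a^2/24}. \tag{2.1}
$$

The bilinear form $B$ of a quadratic form $Q$ is normalized by $B(x,x)=2Q(x)$. The bracket $[\,\cdot\,]$ around a condition is 1 if the condition holds and 0 otherwise.

### 2.1 Cone Vertex Algebras

We use the constructions of [6, §2]. Let $L=\mathbb Z\epsilon_1+\mathbb Z\epsilon_2$ be a non-degenerate integral lattice with quadratic form $Q$, and let $P=\mathbb Z_{\ge0}\epsilon_1+\mathbb Z_{\ge0}\epsilon_2$. The lattice vertex algebra $V_L$ is a sum of rank two Fock spaces indexed by $L$. Those indexed by $P$ form a subalgebra $V_P$ of central charge 2, the *cone vertex algebra*.

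For $\rho\in L\otimes\mathbb Q$, the Fock spaces indexed by $P+\rho$ form a twisted $V_P$-module $V_{P+\rho}$, which is untwisted if $\rho\in L^*$. The Fock space indexed by $x$ has character $q^{Q(x)}/\eta(\tau)^2$.

Let $\mathcal A$ be the super vertex operator algebra of one free fermion, of central charge $\frac12$. It has canonically twisted modules $\mathcal A^\pm_{\rm tw}$, on which the fermion zero mode $p(0)$ satisfies

$$
\operatorname{tr}_{\mathcal A^\pm_{\rm tw}}p(0)\,q^{L(0)-c/24}=\pm\eta(\tau). \tag{2.2}
$$

### 2.2 Indefinite Theta Functions

Put

$$
E(z)=2\int_0^ze^{-\pi t^2}dt=\operatorname{sgn}(z)\bigl(1-\beta(z^2)\bigr),\qquad \beta(x)=\int_x^\infty t^{-1/2}e^{-\pi t}dt .
$$

For $x\ge0$ we have $0\le\beta(x)\le e^{-\pi x}$.

Let $\Lambda$ be an even lattice of signature $(1,1)$, and let $c_1,c_2\in\Lambda\otimes\mathbb R$ be such that $Q(c_1)$, $Q(c_2)$ and $B(c_1,c_2)$ are negative. For $\mu\in\Lambda^*/\Lambda$ set

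$$
\vartheta_\mu(\tau)=\sum_{x\in\mu+\Lambda}\left\{E\!\left(\frac{B(c_1,x)\sqrt y}{\sqrt{-Q(c_1)}}\right)-E\!\left(\frac{B(c_2,x)\sqrt y}{\sqrt{-Q(c_2)}}\right)\right\}q^{Q(x)} .
$$

By [1, Chapter 2, in particular Corollary 2.9], these series converge absolutely, $\vartheta_{-\mu}=-\vartheta_\mu$, and

$$
\vartheta_\mu(\tau+1)=e(Q(\mu))\,\vartheta_\mu(\tau),\qquad 
\vartheta_\mu(-1/\tau)=\frac{\tau}{\sqrt{|\Lambda^*/\Lambda|}}\sum_{\nu\in\Lambda^*/\Lambda}e(-B(\mu,\nu))\,\vartheta_\nu(\tau). \tag{2.3}
$$

### 2.3 Umbral McKay–Thompson Series

We recall how the series are specified in [3, §§3–5]. In our three cases the lambency equals the Coxeter number $m$, and $X=A_{m-1}D_{m/2+1}Y$ with $Y$ as follows.

| $m$ | 8 | 12 | 16 |
|---|---|---|---|
| $Y$ | $A_7D_5$ | $E_6$ | $\emptyset$ |
| $G^{(m)}$ | $Dih_4$ | $\mathbb Z/2$ | $\mathbb Z/2$ |

The relevant transformation law, for a vector indexed by $r\bmod 2m$, is

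$$
\hat h_r(\tau+1)=e\!\left(-\tfrac{r^2}{4m}\right)\hat h_r(\tau),\qquad 
\hat h_r(-1/\tau)=\frac{i\sqrt{-i\tau}}{\sqrt{2m}}\sum_{s\bmod 2m}e\!\left(\tfrac{rs}{2m}\right)\hat h_s(\tau). \tag{2.4}
$$

This is the law obeyed by the theta coefficients of a Jacobi form of weight 1 and index $m$.

For $n\mid m$ define the matrix $\Omega_m(n)_{r,s}=[\,r+s\equiv0\bmod 2n\,]\,[\,r-s\equiv0\bmod 2m/n\,]$. It commutes with both matrices in (2.4), so it preserves that law. The matrix $\Omega^X$ is the sum over the components of $X$ of

$$
\Omega^{A_{m-1}}=\Omega_m(1),\qquad \Omega^{D_{m/2+1}}=\Omega_m(1)+\Omega_m(\tfrac m2),\qquad \Omega^{E_6}=\Omega_{12}(1)+\Omega_{12}(4)+\Omega_{12}(6).
$$

Put

$$
\delta_r(b)=[\,b\equiv r\bmod 2m\,]-[\,b\equiv-r\bmod 2m\,],\qquad \sigma_r=\sum_{s\bmod 2m}\Omega^X_{r,s}\,\delta_s .
$$

The umbral form $H^{(m)}=H^{(m)}_{1A}$ is mock modular for (2.4), with shadow a non-zero multiple of $S^X_r=\sum_{b>0}b\,\sigma_r(b)q^{b^2/4m}$. All its components are $O(q^{-1/4m})$ as $y\to\infty$, and $H^{(m)}_1=-2q^{-1/4m}+O(1)$. These conditions define it, because a holomorphic solution of (2.4) that is $O(q^{-1/4m})$ must vanish ([11, §9]; see [3, Corollary 4.2] and [12, §1.2]). We use the definition in the following form.

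> **(U)** Let $h$ be holomorphic, with $h_r=-2\delta_r(1)q^{-1/4m}+O(1)$. If the vector
> $$h_r(\tau)+\sum_{b>0}\sigma_r(b)\,\beta(b^2y/m)\,q^{-b^2/4m}$$
> obeys (2.4), then $h=H^{(m)}$.

Indeed, the added sum is a constant multiple of the non-holomorphic Eichler integral of $S^X$. Hence $h$ is a multiple of $H^{(m)}$, and the polar term fixes the multiple.

All the $H^{(m)}_{g,r}$ are odd in $r$, so it suffices to treat $0<r<m$. Their exponents lie in $-r^2/4m+\mathbb Z$. For the central involution,

$$
H^{(m)}_{2A,r}=(-1)^{r+1}H^{(m)}_r. \tag{2.5}
$$

Only the classes $2B$, $2C$ and $4A$ of $Dih_4$ remain. Their even components vanish, and $2B$ and $2C$ have the same series $H^{(8)}_{2BC}$. The odd components are specified by

$$
\sum_{0<r<8}\chi_4(r)H^{(8)}_{2BC,r}(\tau)=\sum_{0<s<16}\chi_4(s)H^{(16)}_s(2\tau), \tag{2.6}
$$

$$
\sum_{0<r<8}\chi_4(r)H^{(8)}_{4A,r}(\tau)=-2\,\frac{\eta(\tau/4)\,\eta(\tau)^4}{\eta(\tau/2)^2\,\eta(2\tau)^2}. \tag{2.7}
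$$

These come from the multiplicative relations of [2, 3]. Both sides of (2.6) equal the Mathieu series $H^{(2)}_{8A}(\tau/4)$, the left side by way of the class $4C$ at lambency 4. In terms of eighth order mock theta functions, (2.6) is the relation $S_0(q^2)+qS_1(q^2)=U_0(q)$ of [13]. The right side of (2.7) comes from the class $4B$ at lambency 4.

## 3 Theta Functions of Cones as Trace Functions

Let $Q$ be a non-degenerate rational quadratic form on $\mathbb Z^2$. Let $\epsilon_1,\epsilon_2\in\mathbb Z^2$ be a basis of an even lattice $L$, and assume that $Q$ is positive on the non-zero vectors of $C=\mathbb R_{\ge0}\epsilon_1+\mathbb R_{\ge0}\epsilon_2$. Then $\mathcal A\otimes V_P$ is a super vertex operator algebra of central charge $\frac52$.

Let $G$ be a finite group. Write a virtual character $R$ of $G$ as $R^+-R^-$, where $R^\pm$ are representations with no common constituent. For $\rho\in C\cap\mathbb Z^2$ define

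$$
M(R,\rho)=\bigl(R^+\otimes\mathcal A^+_{\rm tw}\ \oplus\ R^-\otimes\mathcal A^-_{\rm tw}\bigr)\otimes V_{P+\rho}.
$$

The group acts on $R^\pm$, and $\mathcal A\otimes V_P$ acts on the other factors. For a finite sum $M$ of such modules put

$$
T_M(g;\tau)=\operatorname{tr}_M\ g\,p(0)\,q^{L(0)-c/24}.
$$

We regard $T_M$ as a $q$-series whose coefficients are class functions on $G$. By Section 2.1,

$$
T_{M(R,\rho)}=\frac{R}{\eta(\tau)}\sum_{x\in P+\rho}q^{Q(x)}. \tag{3.1}
$$

Now let $w$ be an $L$-periodic function from $\mathbb Z^2$ to the virtual characters of $G$. Define the finite sums

$$
M^\circ(w)=\bigoplus_{\substack{\rho=s\epsilon_1+t\epsilon_2\in\mathbb Z^2\\0<s,t\le1}}M(w(\rho),\rho),
$$

$$
M^\partial(w)=\bigoplus_{\substack{\rho=t\epsilon_2\in\mathbb Z^2\\0<t\le1}}\Bigl(M(w(\rho),\rho)\oplus M(-w(\rho),\rho+\epsilon_1)\Bigr).
$$

For $M^\partial(w)$, the function $w$ need only be defined on the ray through $\epsilon_2$.

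**Lemma 3.1.** *We have*

$$
T_{M^\circ(w)}=\frac1{\eta(\tau)}\sum_{x\in\mathbb Z^2\cap\operatorname{int}C}w(x)\,q^{Q(x)},\qquad 
T_{M^\partial(w)}=\frac1{\eta(\tau)}\sum_{x\in\mathbb Z^2\cap\mathbb R_{>0}\epsilon_2}w(x)\,q^{Q(x)}.
$$

*Proof.* The sets $P+\rho$ occurring in $M^\circ(w)$ partition $\mathbb Z^2\cap\operatorname{int}C$. For the $\rho$ indexing $M^\partial(w)$, the sets $(P+\rho)\setminus(P+\rho+\epsilon_1)=\rho+\mathbb Z_{\ge0}\epsilon_2$ partition the integral points of the ray. On each of these sets $w$ is constant, so (3.1) gives both formulas. ∎

Lemma 3.1 is all that we need later. For completeness we also prove the general trace formula [7, Theorem 3.2]. The count is the one used there, arranged so that no case distinction is needed.

In the following statement only, $B(x,x')=x^TAx'$ for a non-degenerate symmetric integral $2\times2$ matrix $A$, and $L=\mathbb Z^2$ has Gram matrix $NA$ with $N$ a positive integer. Let $\mathbf a\in\mathbb Q^2\cap[0,1)^2$, $\mathbf b\in\mathbb R^2$ and $\mathbf 1=(1,1)$. Assume that $Q>0$ on $P+\mathbf a$ and on $P+\mathbf 1-\mathbf a$. Let $T^{(N)}_{\mathbf a,\mathbf b}$ be the trace of $g_{\mathbf b}\,q^{L(0)-c/24}$ on $V_{P+\mathbf a}\oplus V_{P+\mathbf 1-\mathbf a}$. Here $g_{\mathbf b}$ acts by $e(B(n,\mathbf b))$ on the Fock space of $n+\mathbf a$ in the first summand, and by $-e(-B(n+\mathbf 1,\mathbf b))$ on that of $n+\mathbf 1-\mathbf a$ in the second.

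**Theorem 3.2.** *Suppose that $c_1^TA=k(1,0)$ and $c_2^TA=k'(0,-1)$ with $kk'>0$. Put $\xi(x)=e(B(x,\mathbf b))q^{NQ(x)}$ and*

$$
\Theta_{\mathbf a,\mathbf b}(N\tau)=\sum_x\bigl(\operatorname{sgn}B(c_1,x)-\operatorname{sgn}B(c_2,x)\bigr)\xi(x).
$$

*Then, with all sums taken over $x\in\mathbf a+\mathbb Z^2$,*

$$
2\,e(B(\mathbf a,\mathbf b))\,\eta(\tau)^2\,T^{(N)}_{\mathbf a,\mathbf b}(\tau)=\operatorname{sgn}(k)\,\Theta_{\mathbf a,\mathbf b}(N\tau)+\sum_{x_1=0}\xi(x)+\sum_{x_2=0}\xi(x).
$$

*Proof.* Label the Fock spaces of the two summands by $x=n+\mathbf a$ and $x=-(n+\mathbf 1-\mathbf a)$ respectively. The coefficient of $\xi(x)$ on the left is then

$$
2[x_1,x_2\ge0]-2[x_1,x_2<0]=\operatorname{sgn}x_1+\operatorname{sgn}x_2+[x_1=0]+[x_2=0].
$$

Since $B(c_1,x)=kx_1$ and $B(c_2,x)=-k'x_2$, this is also its coefficient on the right. ∎

In [7] the factor $\operatorname{sgn}(k)$ is printed in front of the two unary sums as well, which makes no difference in the case $k>0$ used there. The formula there also has a term for $\mathbf a=0$, a case that the positivity assumption excludes.

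## 4 Umbral McKay–Thompson Series and Indefinite Thetas

### 4.1 The Identity Class

Split $\sigma_r=f_r+\varphi_r$, where $f_r$ is the contribution of $A_{m-1}D_{m/2+1}$ and $\varphi_r$ is that of $Y$. Since $4\mid m$, row $r$ of $\Omega_m(m/2)$ vanishes for odd $r$. For even $r$ it has ones in the columns $-r$ and $m-r$. Therefore

$$
f_r=\begin{cases}2\delta_r,& r\text{ odd},\\ \delta_r+\delta_{m-r},& r\text{ even},\end{cases}
\qquad
\varphi_r(b)=\begin{cases}f_r(b),& m=8,\\ \frac12\bigl(f_r(b)+f_r(7b)\bigr),& m=12,\\ 0,& m=16.\end{cases} \tag{4.1}
$$

To check the case $m=12$, note that row $r$ of $\Omega_{12}(4)$ has its only non-zero entry in column $7r$. So $\varphi_r=\delta_r+\delta_{7r}$ for odd $r$, and $\varphi_r=\delta_{12-r}+\delta_{7r}$ for even $r$. The latter equals $f_r$ if $4\mid r$ and vanishes otherwise. Each case agrees with (4.1), because $\delta_s(7b)=\delta_{7s}(b)$.

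Both $f_r$ and $\varphi_r$ are odd, have period $2m$, and vanish unless $b\equiv r\bmod 2$. For even $r$ they change sign under $b\mapsto b+m$. In particular,

$$
f_r(mk-b)=-(-1)^kf_r(b)\qquad\text{whenever $kr$ is even.} \tag{4.2}
$$

Now put

$$
Q(a,b)=\frac{a^2}{24}-\frac{b^2}{4m},\qquad F_r(a,b)=\chi(a)f_r(b),
$$

and, for $m=8,12,16$ respectively,

$$
\gamma=\begin{pmatrix}7&6\\8&7\end{pmatrix},\qquad\begin{pmatrix}3&2\\4&3\end{pmatrix},\qquad\begin{pmatrix}5&3\\8&5\end{pmatrix}.
$$

In each case $\gamma$ lies in $SL_2(\mathbb Z)$ and preserves $Q$. Write $(u,v)=\gamma(1,0)$ for its first column, so that $t_m=v/u$. Let $C_m$ be the closed cone spanned by $(1,0)$ and $(u,v)$.

The next lemma says that the edge through $(u,v)$ contributes the shadow of $Y$.

**Lemma 4.1.** *For all integers $a,b$ we have*

$$
F_r(\gamma(a,-b))-F_r(\gamma(a,b))=2\chi(a)\varphi_r(b).
$$

*For $m=8$ we have, more precisely, $F_r\circ\gamma=-F_r$.*

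*Proof.* For $m=8$ and $m=12$, every term vanishes unless $a$ is odd and $b\equiv r\bmod 2$. In these two cases we assume this and put $k=a+b$, so that $kr$ is even.

*Lambency eight.* By (2.1) and (4.2),

$$
F_r(\gamma(a,b))=\chi(a+6k)\,f_r(8k-b)=-F_r(a,b).
$$

Since $F_r$ is odd in $b$ and $\varphi_r=f_r$, the claim follows.

*Lambency twelve.* We have

$$
\chi(3a\pm2b)=\chi_4(a+2k)\,\chi_3(\pm2b)=\mp(-1)^k\chi_4(a)\chi_3(b),
$$

and $4a-3b\equiv7(4a+3b)\bmod 24$. By (4.1), the left side of the claim is therefore

$$
2(-1)^k\chi_4(a)\,\chi_3(b)\,\varphi_r(4a+3b). \tag{4.3}
$$

Multiplication by $-7$ changes the sign of $\varphi_r$, and $-7$ is congruent to $-1$ modulo 3 and to $1$ modulo 8. By the Chinese remainder theorem, $\varphi_r=\chi_3\psi$ for a function $\psi$ of period 8. As $\varphi_r$ is odd, $\psi$ is even. For even $r$, the relation $\varphi_r(n+12)=-\varphi_r(n)$ gives $\psi(n+4)=-\psi(n)$. Hence

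$$
\varphi_r(4a+3b)=\chi_3(a)\,\psi(4k-b)=(-1)^k\chi_3(a)\,\psi(b),
$$

and (4.3) equals $2\chi(a)\varphi_r(b)$.

*Lambency sixteen.* Write $\gamma(a,b)=(c,d)$, so that $\gamma(a,-b)=(c-6b,\,16a-d)$. Both values of $F_r$ vanish unless $a+b$ is odd and $b\equiv r\bmod2$. In that case $ar$ is even, and (2.1) and (4.2) give

$$
F_r(c-6b,\,16a-d)=-(-1)^{a+b}F_r(c,d)=F_r(c,d).\qquad∎
$$

From now on, a primed sum runs over the integral points of a closed cone and gives weight $\frac12$ to the points on its edges.

**Proposition 4.2.** *For $m=8,12,16$ and all $r$,*

$$
H^{(m)}_r(\tau)=-\frac1{\eta(\tau)}\sideset{}{'}\sum_{x\in C_m}F_r(x)\,q^{Q(x)}.
$$

*Proof.* Call the right side $h_r$. It is holomorphic, since $Q$ is positive on $C_m\setminus\{0\}$. We verify the conditions of (U).

*Growth.* Let $(a,b)\in C_m$ with $F_r(a,b)\ne0$. Then $b>0$ and $a$ is prime to 6. If $a=1$, then $b=1$, and this is an interior point because $1<v/u<2$. If $a\ge u$, then

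$$
Q(a,b)\ge(a/u)^2\,Q(u,v)\ge\tfrac1{24}.
$$

The only other possibility is $m=8$, $a=5$, $b\le5$, and there $Q\ge\frac{25}{96}$. So only $(1,1)$ can contribute a pole, and

$$
h_r=-f_r(1)q^{-1/4m}+O(1)=-2\delta_r(1)q^{-1/4m}+O(1).
$$

*Modularity.* Apply Section 2.2 to $\Lambda=12\mathbb Z\oplus2m\mathbb Z$, whose dual is $\mathbb Z^2$, with $c_1=(0,-1)$ and $c_2=\gamma c_1$. This is allowed because $Q(c_1)=Q(c_2)=-\frac1{4m}$ and $B(c_1,c_2)=-\frac u{2m}$.

By (2.3) and the Gauss sum in (2.1), the functions $Z_s=\sum_{j\bmod12}\chi(j)\vartheta_{(j,s)}$ satisfy

$$
Z_s(\tau+1)=e\!\left(\tfrac1{24}-\tfrac{s^2}{4m}\right)Z_s(\tau),\qquad Z_s(-1/\tau)=\frac{\tau}{\sqrt{2m}}\sum_{s'\bmod 2m}e\!\left(\tfrac{ss'}{2m}\right)Z_{s'}(\tau).
$$

Since $\eta(\tau+1)=e(\frac1{24})\eta(\tau)$ and $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$, the vector $Z/\eta$ obeys (2.4). Hence so does

$$
\hat h=-\frac1{2\eta}\bigl(2\Omega_m(1)+\Omega_m(m/2)\bigr)Z .
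$$

For $x=(a,b)$ let $b'=ub-va$ be the second coordinate of $\gamma^{-1}x$. Using $Z_{-s}=-Z_s$, we can write

$$
\hat h_r=-\frac1{4\eta}\sum_{x\in\mathbb Z^2}F_r(x)\Bigl\{E\bigl(b\sqrt{y/m}\bigr)-E\bigl(b'\sqrt{y/m}\bigr)\Bigr\}q^{Q(x)}. \tag{4.4}
$$

*Shadow.* Substitute $E(z)=\operatorname{sgn}(z)-\operatorname{sgn}(z)\beta(z^2)$ in (4.4). The function $\operatorname{sgn}b-\operatorname{sgn}b'$ equals 2 inside $C_m$ and 1 on its two open edges. It is odd in $x$ and vanishes outside $\pm C_m$. As $F_r$ is also odd in $x$, the sign terms add up to $h_r$.

The two series involving $\beta$ converge absolutely, because $\gamma$ preserves $Q$ and

$$
\beta(b^2y/m)\,\bigl|q^{Q(a,b)}\bigr|\le e^{-2\pi y\,(a^2/24+b^2/4m)}.
$$

Replacing $x$ by $\gamma x$ in the second of them gives

$$
\hat h_r-h_r=\frac1{4\eta}\sum_{x\in\mathbb Z^2}\bigl(F_r(x)-F_r(\gamma x)\bigr)\operatorname{sgn}(b)\,\beta(b^2y/m)\,q^{Q(x)}.
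$$

Combine the terms $(a,b)$ and $(a,-b)$ for $b>0$. By Lemma 4.1, their joint coefficient is

$$
2\chi(a)f_r(b)+2\chi(a)\varphi_r(b)=2\chi(a)\sigma_r(b).
$$

The sum over $a\in\mathbb Z$ now factors out as $\sum_a\chi(a)q^{a^2/24}=2\eta$, and we obtain

$$
\hat h_r=h_r+\sum_{b>0}\sigma_r(b)\,\beta(b^2y/m)\,q^{-b^2/4m}.
$$

By (U), $h=H^{(m)}$. ∎

*Remark 4.3.* The first few lattice points give

$$
H^{(8)}_2=q^{-1/8}(4q+8q^2+\cdots),\quad H^{(12)}_2=q^{-1/12}(2q+2q^2+\cdots),\quad H^{(16)}_8=1+2q+4q^2+\cdots.
$$

The second series is printed with the opposite sign in [7, §4.2]. The sign here is the one required for its coefficients to be dimensions.

### 4.2 The Classes at Lambency Eight

In this subsection $\delta_r$ and $F_r$ are taken with $m=8$.

**Proposition 4.4.** *For $0<r<8$,*

$$
H^{(8)}_{1A,r}=-\frac2{\eta(\tau)}\sideset{}{'}\sum_{0\le b\le a}F_r(a,b)\,q^{\frac{a^2}{24}-\frac{b^2}{32}}. \tag{4.5}
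$$

*If moreover $r$ is odd, then*

$$
H^{(8)}_{2BC,r}=-\frac2{\eta(2\tau)}\sum_{0<b<8a/5}\chi(a)\,\delta_r(b)\,q^{2\left(\frac{a^2}{24}-\frac{b^2}{64}\right)}, \tag{4.6}
$$

$$
H^{(8)}_{4A,r}=-\frac4{\eta(\tau)}\sideset{}{'}\sum_{a,b\ge0}\chi(a)\chi_4(a)\,\delta_r(a+8b)\,q^{\frac{a^2}{96}+\frac{b^2}2}. \tag{4.7}
$$

*Proof.* The integral reflection $(a,b)\mapsto\gamma(a,-b)$ preserves $Q$, and it preserves $F_r$ by Lemma 4.1. It fixes $(1,1)$ and exchanges $(1,0)$ with $(7,8)$. So the two halves of $C_8$ contribute equally in Proposition 4.2, which gives (4.5).

For odd $r$ and $s$, we have $s^2\equiv r^2\bmod32$ exactly when $s\equiv\pm r\bmod16$. Comparing exponents modulo 1 in (2.6) therefore gives

$$
H^{(8)}_{2BC,r}(\tau)=H^{(16)}_r(2\tau)-H^{(16)}_{16-r}(2\tau).
$$

The difference $f_r-f_{16-r}$, formed with $m=16$, equals $2\delta_r$, formed with $m=8$. It vanishes on the edges of $C_{16}$, where $8\mid b$. So Proposition 4.2 gives (4.6).

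By (2.1) and Jacobi's identity $\sum_{b\in\mathbb Z}q^{b^2/2}=\eta(\tau)^5\eta(\tau/2)^{-2}\eta(2\tau)^{-2}$, the right side of (2.7) is

$$
-\frac2{\eta(\tau)}\sum_{a>0,\ b\in\mathbb Z}\chi(a)\,q^{\frac{a^2}{96}+\frac{b^2}2}.
$$

For $a$ prime to 6,

$$
\frac{a^2}{96}+\frac{b^2}2-\frac1{24}\equiv-\frac{(a+8b)^2}{32}\pmod 1 .
$$

Thus the term $(a,b)$ belongs to component $r$ exactly when $a+8b\equiv\pm r\bmod16$. In that case $\chi_4(r)=\chi_4(a)\delta_r(a+8b)$. Combining $b$ with $-b$ gives (4.7). ∎

## 5 Moonshine Modules

We apply Lemma 3.1 to the four sets of data below. A subscript on $M^\circ$ or $M^\partial$ indicates the row.

| label | $Q(a,b)$ | $\epsilon_1$ | $\epsilon_2$ | Gram matrix |
|---|---|---|---|---|
| 8 | $\frac{a^2}{24}-\frac{b^2}{32}$ | $(12,0)$ | $(48,48)$ | $12\left(\begin{smallmatrix}1&4\\4&4\end{smallmatrix}\right)$ |
| 12 | $\frac{a^2}{24}-\frac{b^2}{48}$ | $(12,0)$ | $(36,48)$ | $12\left(\begin{smallmatrix}1&3\\3&1\end{smallmatrix}\right)$ |
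| 16 | $\frac{a^2}{24}-\frac{b^2}{64}$ | $(12,0)$ | $(60,96)$ | $12\left(\begin{smallmatrix}1&5\\5&1\end{smallmatrix}\right)$ |
| 0 | $\frac{a^2}{96}+\frac{b^2}{2}$ | $(48,0)$ | $(0,2)$ | $\left(\begin{smallmatrix}48&0\\0&4\end{smallmatrix}\right)$ |

The Gram matrices show that each lattice is even and that $Q$ is positive on each cone. In every row $\mathbb Z^2\subset L^*$, so the modules $V_{P+\rho}$ are untwisted. In row $m$ we have $L\subset12\mathbb Z\oplus2m\mathbb Z$, and in row 0 we have $L=48\mathbb Z\oplus2\mathbb Z$. It follows that all the weights used below are $L$-periodic.

### 5.1 Lambency Eight

The irreducible characters of $Dih_4$ are $1,\kappa,\lambda,\kappa\lambda$ and $\Delta$. We need the following values.

| | $1A$ | $2A$ | $2B$ | $2C$ | $4A$ |
|---|---|---|---|---|---|
| $\kappa$ | 1 | 1 | −1 | −1 | 1 |
| $\lambda$ | 1 | 1 | −1 | 1 | −1 |
| $\Delta$ | 2 | −2 | 0 | 0 | 0 |
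| $R_1=1+\kappa$ | 2 | 2 | 0 | 0 | 2 |
| $R_3=\lambda+\kappa\lambda$ | 2 | 2 | 0 | 0 | −2 |

For odd $a$ let $R_a$ be $R_1$ or $R_3$ according to $a\bmod4$, and put $R_a=0$ for even $a$. For odd $r$, with $\delta_r$ taken modulo 16, define

$$
\begin{aligned}
w_1&=-\chi(a)\delta_r(b)\,(R_1+R_3), & w_2&=-\chi(a)\delta_r(b)\,R_a,\\
w_3&=-\chi(a)\chi_4(a)\delta_r(a+8b)\,(R_1-R_3),\qquad & w_4&=-\chi(a)\delta_r(b)\,(1-\kappa).
\end{aligned}
$$

Write $M\langle2\rangle$ for the module $M$ graded by $2(L(0)-c/24)$, so that $T_{M\langle2\rangle}(g;\tau)=T_M(g;2\tau)$. Rescalings of this kind are used throughout [7], and this is the only one we need. Set

$$
K^{(8)}_r=\begin{cases}M^\circ_8(-F_r\,\Delta),& r\text{ even},\\[2pt]
M^\circ_8(w_1)\oplus M^\partial_8(w_2)\oplus M^\circ_0(w_3)\oplus M^\circ_{16}(w_4)\langle2\rangle,& r\text{ odd}.\end{cases}
$$

**Theorem 5.1.** *For all $g\in Dih_4$ and $0<r<8$ we have $H^{(8)}_{g,r}(\tau)=T_{K^{(8)}_r}(g;\tau)$.*

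*Proof.* Let $r$ be even. By Section 2.3, the class function $g\mapsto H^{(8)}_{g,r}$ is $\frac12\Delta\,H^{(8)}_{1A,r}$. The function $F_r$ vanishes on the edge $b=0$, and by parity it vanishes on the edge $b=a$. So (4.5) and Lemma 3.1 give the claim.

Let $r$ be odd. By (2.5) and the table, the class function is

$$
\tfrac14(R_1+R_3)\,H^{(8)}_{1A,r}+\tfrac14(R_1-R_3)\,H^{(8)}_{4A,r}+\tfrac12(1-\kappa)\,H^{(8)}_{2BC,r}.
$$

Insert (4.5), (4.7) and (4.6), recalling that $F_r(a,b)=2\chi(a)\delta_r(b)$. By Lemma 3.1, the interiors of the three cones give the traces on $M^\circ_8(w_1)$, $M^\circ_0(w_3)$ and $M^\circ_{16}(w_4)\langle2\rangle$.

The only edges that contribute are $b=a$ in (4.5) and $b=0$ in (4.7). On both of them the exponent is $a^2/96$, so together they give

$$
-\frac1{\eta(\tau)}\sum_{a>0}\chi(a)\,\delta_r(a)\,\frac{(R_1+R_3)+\chi_4(a)(R_1-R_3)}2\,q^{a^2/96}.
$$

For odd $a$ the fraction equals $R_a$. This is therefore the trace on $M^\partial_8(w_2)$. ∎

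### 5.2 Lambencies Twelve and Sixteen

Let $m\in\{12,16\}$ and $0<r<m$, and let $\zeta$ be the sign character of $G^{(m)}=\mathbb Z/2$.

The integral points on the ray through $\epsilon_2$ are $(3k,4k)$ for $m=12$ and $(5k,8k)$ for $m=16$. In the first case $F_r$ vanishes there, because $\chi(3k)=0$. In the second it vanishes there unless $r=8$, and $f_8=2\delta_8$. So $\frac12F_r$ is integer-valued on this ray, and we may set

$$
K^{(m)}_r=M^\circ_m\bigl(-F_r\,\zeta^{r+1}\bigr)\oplus M^\partial_m\bigl(-\tfrac12F_r\,\zeta^{r+1}\bigr).
$$

The second summand is zero unless $(m,r)=(16,8)$. For fixed $m$, all the $K^{(m)}_r$ are canonically twisted modules for the same algebra $\mathcal A\otimes V_P$.

**Theorem 5.2.** *For $m=12,16$, all $g\in G^{(m)}$ and $0<r<m$ we have*

$$
H^{(m)}_{g,r}(\tau)=\operatorname{tr}_{K^{(m)}_r}\ g\,p(0)\,q^{L(0)-c/24}.
$$

*Proof.* The function $F_r$ vanishes on the edge $b=0$. By Lemma 3.1, the trace is therefore

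$$
-\frac{\zeta(g)^{r+1}}{\eta(\tau)}\sideset{}{'}\sum_{x\in C_m}F_r(x)\,q^{Q(x)}.
$$

This equals $H^{(m)}_{g,r}$ by Proposition 4.2 and (2.5). ∎

## 6 Conclusion and Outlook

The three instances of umbral moonshine treated in [7] follow from one theta function identity. The root systems enter only through Lemma 4.1, where the second edge of the cone supplies $A_7D_5$, $E_6$ or nothing. Two questions remain.

- As in [6, 7], the traces contain the operator $p(0)$, so states cancel against each other. It would be interesting to find a differential on $K^{(m)}_r$ whose cohomology carries out this cancellation.
- The umbral group acts only on multiplicity spaces, and at lambency 8 we need three lattices. A cone of higher rank on which $Dih_4$ acts, like the cone with an $S_3$-action in [6], might replace them by one.
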